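\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The range of the spherical mean transform on harmonic manifolds of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the spherical means, with centers on a geodesic sphere, of smooth functions supported in the ball bounded by that sphere. The ambient space is any non-flat simply connected harmonic manifold of nonpositive curvature. This includes the complex, quaternionic and octonionic hyperbolic spaces and all Damek--Ricci spaces. The range is cut out by a support condition and by orthogonality to Dirichlet eigenfunctions, with no moment conditions. Equivalently, certain solutions of the Darboux equation in a ball extend to the whole space. Earlier results of this kind concern constant curvature and use spherical harmonics. Our proof needs no rotational symmetry and rests on a quasi-analyticity property of waves that focus at a point.
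\end{abstract}

\section{Introduction}

Let $X$ be a simply connected noncompact harmonic manifold. Thus $X$ is complete, and its volume density in polar coordinates depends only on the radius. Let $A(t)$ be the area of a sphere of radius $t$. The spherical mean transform is
$$Mf(x,t)=\frac1{A(t)}\int_{d(x,y)=t}f(y)\,dS(y).$$
Because $X$ is harmonic, $G=Mf$ solves the Darboux equation
\begin{equation}\label{darboux}
G_{tt}+\frac{A'(t)}{A(t)}\,G_t=\Delta_xG,\qquad G(x,0)=f(x),\quad G_t(x,0)=0.
\end{equation}
Fix a ball $B$ with center $o$, radius $R$ and boundary $S$. We ask which functions on $S\times[0,\infty)$ are restrictions of $Mf$ with $f$ smooth and supported in $\overline B$.

In $\RR^n$ this is the range problem of thermoacoustic tomography. Ambartsoumian and Kuchment \cite{AK} solved it for $n=2$, Finch and Rakesh \cite{FR} treated the wave equation in odd dimensions, and Agranovsky, Kuchment and Quinto \cite{AKQ} covered all dimensions. In even dimensions their descriptions include moment conditions, which Agranovsky, Finch and Kuchment \cite{AFK} showed to be redundant. Agranovsky and Nguyen \cite{AN} then derived the result from an extendibility theorem for \eqref{darboux}, and Nguyen \cite{Ng} treated spaces of constant curvature. For a recent Euclidean description using half of the time interval, see \cite{KK}.

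As far as we know, the problem has remained open in every harmonic manifold of non-constant curvature. These include the hyperbolic spaces over the complex numbers, quaternions and octonions, and the nonsymmetric spaces of Damek and Ricci \cite{DR}. Here we solve it for all non-flat harmonic manifolds of nonpositive curvature. This class contains every known non-flat noncompact simply connected example (see \cite{BKP}).

We start from the idea of \cite{AN}. The data determine a solution of the Darboux equation in $B$. Its difference from the spherical means of its initial value $f$ vanishes in two characteristic cones with the common vertex $(o,R)$. The vertex imposes linear relations on the normal derivatives of $f$ on $S$, and the boundary condition imposes others. In \cite{AN} these relations are separated by spherical harmonics into finite nondegenerate systems.

In a nonsymmetric Damek--Ricci space, the isometries fixing $o$ are not transitive on $S$, and this separation is unavailable. We keep the infinite system whole and encode the normal derivatives in one function $a$ of the spectral parameter. The relations then say that certain pairings of $a$ agree with polynomials to infinite order at infinity. The main new step, Proposition \ref{P2}, shows that they agree exactly. This forces $a$ to be entire, and then zero.

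\section{Main result}

From now on $X$ is non-flat, has nonpositive sectional curvature, and has dimension $n\ge2$. We write $r=r(x)=d(o,x)$, $S_r$ for the sphere of radius $r$ about $o$, and $\la\lambda\ra=1+|\lambda|$. Pairings on $S$ are bilinear.

We use the following known facts.
\begin{itemize}
\item $X$ is real analytic. On functions radial about any point, $\Delta$ acts as $\partial_t^2+(A'/A)\partial_t$. The quotient $A'/A$ decreases to a limit $2\rho>0$ (see \cite{Kn,BKP}).
\item $A(t)e^{-2\rho t}$ increases to a finite limit \cite{Kn}.
\item $A$ is an exponential polynomial \cite{Ni}.
\end{itemize}
Put
$$L=-\Delta-\rho^2,\qquad \ell=-\partial_t^2-(A'/A)\partial_t-\rho^2,\qquad \mu=\lambda^2 .$$
The Darboux equation reads $\ell_tG=L_xG$. Let $\varphi=\varphi_\lambda$ be the solution of $\ell\varphi=\mu\varphi$ that is regular at $0$ with $\varphi(0)=1$.

\subsection{Formulation of the main result}

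\begin{theorem}\label{main}
A function $g$ on $S\times[0,\infty)$ is the restriction of $Mf$ for some $f\in C^\infty(X)$ supported in $\overline B$ if and only if it has the following two properties.
\begin{itemize}
\item[a)] {\bf Smoothness and support.} $g$ is smooth, vanishes to infinite order at $t=0$, and vanishes for $t\ge2R$.
\item[b)] {\bf Orthogonality.} Whenever $Le=\lambda^2e$ in $B$ and $e|_S=0$,
$$\int_0^{2R}\!\!\int_S g(x,t)\,\partial_re(x)\,\varphi_\lambda(t)A(t)\,dS(x)\,dt=0 .$$
\end{itemize}
\end{theorem}

Necessity is easy. Property a) holds because $f$ vanishes to infinite order on $S$. For b), note that
$$\int_0^\infty Mf(x,t)\varphi_\lambda(t)A(t)\,dt=\int_X f(y)\varphi_\lambda(d(x,y))\,dy$$
solves $(L-\lambda^2)u=0$ on $X$, and apply Green's formula to $u$ and $e$. The rest of the paper proves sufficiency.

\subsection{Radial solutions}

A \emph{radial solution} is any solution $\Psi$ of $\ell\Psi=\mu\Psi$ on $(0,\infty)$. The number
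$$\sigma(\Psi)=A\,(\Psi\varphi'-\Psi'\varphi)$$
does not depend on $t$, and $(L-\mu)\Psi(d(\cdot,y))=\sigma(\Psi)\delta_y$. Let $\Psi_1,\Psi_2$ be the radial solutions with Cauchy data $(1,0)$ and $(0,1)$ at $t=R$. They are entire in $\mu$. For a function $h$ of $t$ and a distribution $a$ on $S$ we write
$$h[\Psi]=\int_0^\infty h\,\Psi A\,dt,\qquad \Psi*a(x)=\la a,\Psi(d(x,\cdot))\ra .$$

Let $N_\Psi=|\Psi|+|\Psi'|/\la\lambda\ra$. Gronwall's inequality, applied to $|\lambda\Psi|^2+|\Psi'|^2$ (to $|\Psi|^2+|\Psi'|^2$ if $|\lambda|\le1$), gives
\begin{equation}\label{gron}
N_\Psi(t)\le C\max\Big(1,\frac{A(t_0)}{A(t)}\Big)e^{|t-t_0||\im\lambda|}N_\Psi(t_0),\qquad 0<t,t_0\le3R .
\end{equation}
Letting $t_0\to0$, we get $N_\varphi(t)\le Ce^{t|\im\lambda|}$. For real $\lambda$ it follows that $\varphi\ge1/2$ at $t=c/\la\lambda\ra$ for a small $c$. Then \eqref{gron} gives
\begin{equation}\label{lower}
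N_\varphi(R)\ge c'\la\lambda\ra^{1-n},\qquad\lambda\in\RR .
\end{equation}

The function $y=e^{\rho t}\varphi_0$ satisfies
$$(Ae^{-2\rho t}y')'=\rho\,(A'/A-2\rho)Ae^{-2\rho t}y,\qquad y(0)=1,\quad y'(0)=\rho .$$
Hence $y$ is positive and grows at least linearly. So $\varphi_0>0$ and $A^{1/2}\varphi_0\to\infty$. Since $L\varphi_0=0$, we have $L\ge0$ on $L^2(X)$. The same holds for the Dirichlet realizations of $L$ inside and outside $B$.

The exponential polynomial $Ae^{-2\rho t}$ has a positive limit, so it approaches this limit exponentially fast in horizontal strips. Therefore
$$Q=(A^{1/2})''/A^{1/2}-\rho^2$$
is holomorphic and decays exponentially in a half-strip $\re t\ge R/2$, $|\im t|\le\delta$. For $\im\lambda\ge0$, the Volterra equation
$$m_\lambda(t)=1+\int_0^\infty\frac{e^{2i\lambda\tau}-1}{2i\lambda}\,Q(t+\tau)m_\lambda(t+\tau)\,d\tau$$
defines a radial solution $A^{-1/2}e^{i\lambda t}m_\lambda$. Here $m_\lambda\to1$ and $m_\lambda'\to0$ as $t\to\infty$. For large $|\lambda|$ we have $m_\lambda=1+O(1/\lambda)$ throughout the half-strip.

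This solution is not a multiple of $\varphi$. For $\im\lambda>0$ this is because $L\ge0$. For real $\lambda\ne0$ it is because $\varphi$ is real, and for $\lambda=0$ because $A^{1/2}\varphi_0\to\infty$. Let $\Phi=\Phi_\lambda$ be its multiple with $\sigma(\Phi)=1$. Then
\begin{equation}\label{D}
D(\lambda):=\Phi'(R)/\Phi(R)=i\lambda+O(1),\qquad|\lambda|\to\infty,\quad\im\lambda\ge0 .
\end{equation}

For $\im\lambda>0$, $\Phi(d(x,y))$ is the kernel of $(L-\mu)^{-1}$. If $h\in C^\infty(\RR)$ is supported in $[0,3R]$, then $h[\Phi]$ is the value of $(L-\mu)^{-1}(h\circ r)$ at $o$. The spectral theorem and Sobolev's inequality give
\begin{equation}\label{res}
|h[\Phi]|\le C\,\|(1+L)^n(h\circ r)\|_{L^2}\big/\dist(\mu,[0,\infty)).
\end{equation}
By \eqref{res} and the differential equation, $\Phi(R)$ and $\Phi'(R)$ are polynomially bounded for $\im\lambda\ge1$.

\subsection{The orthogonality condition and the internal solution}

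The next statement is the analogue of a result of \cite{AKQ}. A \emph{finite energy} solution is one in $C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$.

\begin{theorem}\label{internal}
Let $g$ satisfy a) and b). There is $f\in C^\infty(\overline B)$, with $L^kf|_S=0$ for all $k\ge0$, for which \eqref{darboux} has a finite energy solution $G$ in $B$ with $G|_S=g$ and $G=0$ for $t\ge2R$.
\end{theorem}

\begin{proof}
Let $e_k$ be a real orthonormal basis of Dirichlet eigenfunctions in $B$, with $Le_k=\mu_ke_k$. Put $g_k(t)=\la g(\cdot,t),\partial_re_k\ra$. At $\mu=\mu_k$ choose a radial solution $\Psi$ with $\sigma(\Psi)=1$. By \eqref{lower} and \eqref{gron}, it can be chosen with $|\Psi|A\le C\la\mu_k\ra^C$ on $(0,2R]$. Set $f_k=g_k[\Psi]$.

By a), $f_k=\mu_k^{-N}(\ell^Ng_k)[\Psi]$ for every $N$. So the $f_k$ decay rapidly, and $f=\sum f_ke_k$ has the stated properties.

Let $G^0$ be the finite energy solution with zero initial data and boundary value $g$. To obtain it, subtract a smooth extension of $g$ that is flat at $t=0$, and expand in the $e_k$. The energy inequality holds down to $t=0$ because $A'/A\ge0$. Put
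$$G=G^0+\sum f_k\varphi_{\sqrt{\mu_k}}(t)\,e_k .$$
The coefficient $G_k(t)$ of $e_k$ in $G$ solves $(\ell-\mu_k)G_k=g_k$. Therefore
$$G_k(t)=\varphi(t)\Big(f_k-\int_0^tg_k\Psi A\,ds\Big)+\Psi(t)\int_0^tg_k\varphi A\,ds .$$
For $t\ge2R$ the first term vanishes by the choice of $f_k$, and the second by b).
\end{proof}

\subsection{Theorem \ref{main} as an extendibility theorem}

Let $f^*\in H^1(X)$ be the extension of $f$ by zero. Sufficiency in Theorem \ref{main} is contained in the following statement.

\begin{theorem}\label{extend}
In Theorem \ref{internal}, $f$ vanishes to infinite order on $S$, and $G=Mf^*$ in $B\times[0,\infty)$. Thus $G$ extends to a smooth solution of \eqref{darboux} on all of $X$.
\end{theorem}

\section{Proof of Theorem \ref{extend}}

Put $W=G-Mf^*$ in $B\times[0,\infty)$. For a radial solution $\Psi$ we have
$$W[\Psi]=\Psi(R)W_1+\Psi'(R)W_2,\qquad W_i:=W[\Psi_i].$$
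Let $\partial^\beta$ denote derivatives in normal coordinates at $o$. For $y\in S$, the chain rule and the equation $\ell\Psi=\mu\Psi$ give
\begin{equation}\label{b}
\partial_x^\beta\Psi(d(x,y))\big|_{x=o}=\Psi(R)\,b_{1\beta}(y,\mu)+\Psi'(R)\,b_{2\beta}(y,\mu).
\end{equation}
Here the $b_{i\beta}$ are polynomials in $\mu$ whose coefficients are real analytic on $S$.

We use three propositions. The first one collects what the two cones and the boundary condition give.

\begin{prop}\label{P1}
\begin{itemize}
\item[i)] $W_1,W_2$ solve $(L-\mu)W_i=0$ in $B$, are entire in $\mu$, and satisfy
\begin{equation}\label{type}
\|W_i\|_{H^1(B)}\le C\la\lambda\ra^Ce^{R|\im\lambda|}.
\end{equation}
Each $p_{i\beta}(\mu)=\partial^\beta W_i(o)$ is a polynomial.
\item[ii)] There is a holomorphic function $a:\CC\setminus[0,\infty)\to H^{-1/2}(S)$ such that $W[\Phi]=\Phi*a$ in $B$ and
\begin{equation}\label{abound}
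\|a(\mu)\|\le C\la\mu\ra^C\big(1+\dist(\mu,[0,\infty))^{-C}\big).
\end{equation}
Uniformly for $\im\lambda\ge1$, it has the asymptotic expansion
\begin{equation}\label{aexp}
a(\mu)\sim-\sum_{k\ge0}\mu^{-k-1}\,\partial_rL^kf|_S .
\end{equation}
\item[iii)] The functions $h_{i\beta}=\la a,b_{i\beta}\ra-p_{i\beta}$ are $O(|\lambda|^{-\infty})$ for $\im\lambda\ge1$.
\end{itemize}
\end{prop}

The second one turns the asymptotic relations into exact ones.

\begin{prop}\label{P2}
All the functions $h_{i\beta}$ vanish identically.
\end{prop}

The third one is a uniqueness statement of Rellich type.

\begin{prop}\label{P3}
Let $\mu\ge0$ and $a_0\in H^{-1/2}(S)$. If $\Psi*a_0=0$ in $B$ for every radial solution $\Psi$ with this $\mu$, then $a_0=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{extend}]
Let $\mu\notin[0,\infty)$, and let $\Psi$ be any radial solution. By \eqref{b} and Proposition \ref{P2}, the functions $\Psi*a$ and $W[\Psi]$ have the same Taylor series at $o$. Both are real analytic in $B$, so
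\begin{equation}\label{all}
\Psi*a(\mu)=W[\Psi]\quad\text{in }B .
\end{equation}

We next continue $a$ across $[0,\infty)$. The entire functions $\sigma(\Psi_1)=A(R)\varphi'(R)$ and $\sigma(\Psi_2)=-A(R)\varphi(R)$ have no common zero. By B\'ezout's identity for entire functions, there is an entire family $\Psi^\mu$ of radial solutions with $\sigma(\Psi^\mu)=1$. Adding a constant multiple of $\varphi$, we arrange that $\Psi^\mu=\Phi$ at $\mu=-1$. The operators
$$T_\mu:H^{-1/2}(S)\to H^{1/2}(S),\qquad T_\mu u=(\Psi^\mu*u)|_S,$$
form an entire family. The operator $T_{-1}$ is coercive, hence invertible. The difference $T_\mu-T_{-1}$ is compact, since
$$(L+1)(\Psi^\mu*u-\Psi^{-1}*u)=(\mu+1)\Psi^\mu*u\in L^2_{\rm loc}$$
(here $\Psi^{-1}$ is the member of the family at $\mu=-1$). By the analytic Fredholm theorem and \eqref{all}, the function $a(\mu)=T_\mu^{-1}(W[\Psi^\mu]|_S)$ is meromorphic on $\CC$.

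Suppose that $a$ has a pole, necessarily in $[0,\infty)$, with leading coefficient $a_0$. Since $\Psi_i*a=W_i$ is entire, $\Psi_1*a_0=\Psi_2*a_0=0$ in $B$. This contradicts Proposition \ref{P3}. So $a$ is entire.

By \eqref{abound} and the sub-mean value property of $\log\|a\|$ on unit discs, $a$ is a polynomial. By \eqref{aexp} it tends to zero as $\mu\to-\infty$. Hence $a=0$.

Now \eqref{aexp} gives $\partial_rL^kf|_S=0$ for all $k$. Since also $L^kf|_S=0$, induction on the order shows that all normal derivatives of $f$ vanish on $S$. Finally, \eqref{all} gives $W[\varphi_\lambda]=0$ for all $\lambda$. The $\varphi_\lambda$ with $\varphi_\lambda(3R)=0$ form an orthogonal basis of $L^2((0,3R),A\,dt)$, so $W=0$.
\end{proof}

\section{Proofs of the propositions}

\subsection{Proof of Proposition \ref{P1}}

i) The function $W$ is a finite energy solution of the Darboux equation with zero initial data in $B$. The local energy inequality, which again uses $A'/A\ge0$, gives $W=0$ for $t\le R-r$. Since $G=0$ for $t\ge2R$, the same inequality run backwards gives $G=0$ for $t\ge R+r$. There $Mf^*=0$ as well. Thus
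$$W(x,t)=0\quad\text{unless}\quad|t-R|\le r(x).$$
Integration by parts in $t$ shows that $(L-\mu)W[\Psi]=0$ in $B$. By \eqref{gron},
$$\|W_i\|_{H^1(r<\varepsilon)}\le Ce^{\varepsilon|\im\lambda|},\qquad0<\varepsilon\le R,$$
which contains \eqref{type}. Take $\varepsilon=R/\la\lambda\ra$ and apply interior elliptic estimates. We find that the entire function $\partial^\beta W_i(o)$ has polynomial growth, so it is a polynomial.

ii) Let $\im\lambda>0$. The function $V=G[\Phi]$ satisfies $(L-\mu)V=f$ in $B$ and $V|_S=g[\Phi]$. Extend $V$ outside $B$ as the $H^1$ solution of $(L-\mu)V=0$ with the same boundary value. Then
$$(L-\mu)V=f^*+a\,\delta_S,\qquad a=\partial_r(L_D-\mu)^{-1}f|_S+(N^{\rm in}-N^{\rm out})\,g[\Phi].$$
Here $L_D$ is the Dirichlet realization in $B$, and $N^{\rm in}$, $N^{\rm out}$ map Dirichlet data to $\partial_r$ of the interior and exterior solutions. Since $(Mf^*)[\Phi]=(L-\mu)^{-1}f^*$, we obtain $W[\Phi]=\Phi*a$.

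Both Dirichlet realizations are nonnegative. Together with \eqref{res}, this gives \eqref{abound}.

For $\im\lambda\ge1$ we have $\dist(\mu,[0,\infty))\ge1$, so $N^{\rm in}$ and $N^{\rm out}$ are polynomially bounded there. By a) and \eqref{res}, $g[\Phi]=\mu^{-N}(\ell^Ng)[\Phi]$ is $O(|\lambda|^{-\infty})$ in $C^1(S)$. Finally, $f$ lies in the domain of every power of $L_D$, so
$$(L_D-\mu)^{-1}f=-\sum_{k<N}\mu^{-k-1}L^kf+\mu^{-N}(L_D-\mu)^{-1}L^Nf .$$
This proves \eqref{aexp}.

iii) Differentiating $W[\Phi]=\Phi*a$ at $o$ gives
\begin{equation}\label{hh}
\Phi(R)\,h_{1\beta}+\Phi'(R)\,h_{2\beta}=0 .
\end{equation}
By \eqref{aexp}, both $h_{i\beta}$ have asymptotic expansions in integer powers of $\mu=\lambda^2$. Suppose the expansion of $h_{2\beta}$ had a leading term $c\lambda^{2j}$ with $c\neq0$. Then \eqref{D} and \eqref{hh} would give $h_{1\beta}\sim-ic\lambda^{2j+1}$, an odd power. So the expansion of $h_{2\beta}$ vanishes, and by \eqref{hh} so does that of $h_{1\beta}$. \qed

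\subsection{Proof of Proposition \ref{P2}}

We first recall some analytic asymptotics. An \emph{analytic symbol} on a compact set is a formal series $c=\sum_{j\ge j_0}c_j\lambda^{-j}$, with $j_0\in\mathbb Z$, whose coefficients are holomorphic in a fixed complex neighborhood of the set and satisfy $|c_j|\le C^{j+1}j!$ there for $j\ge0$. We realize it as the function
$$c(\lambda)=\sum_j\chi\big(j/(\eta|\lambda|)\big)\,c_j\lambda^{-j},\qquad\lambda\in\CC,\quad|\lambda|\ge1 .$$
Here $\eta>0$ is small, and $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

Call a quantity \emph{exponentially small} if it is $O(e^{-\delta|\lambda|})$ for some $\delta>0$. The function $c(\lambda)$ is polynomially bounded, and $\partial c/\partial\bar\lambda$ is exponentially small. Realization commutes with products and spatial derivatives up to exponentially small errors. We write $\equiv$ for equality up to such errors in the strip $|\im\lambda|\le1$, or in a stated part of it. Put $m=(n-1)/2$. Powers are principal values.

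We use two standard results (Sj\"ostrand \cite[Th\'eor\`emes 9.3 and 2.8]{Sj}) in the following form.

\begin{itemize}
\item[(W)] \emph{Analytic WKB construction.} Let $\kappa$ be an analytic symbol on $S$. There is a unique formal solution $v=e^{i\lambda(r-R)}c$ of $(L-\lambda^2)v=0$ with $c|_S=\kappa$, and $c$ is an analytic symbol on some collar $|r-R|\le2\varepsilon$.

\item[(S)] \emph{Analytic stationary phase.} On a closed real analytic manifold of dimension $n-1$, let $\phi$ be a real analytic phase whose critical points $x_j$ are all nondegenerate extrema. Let $c$ be an analytic symbol. Then
$$\int e^{i\lambda\phi}c\equiv\sum_j(\mp i\lambda)^{-m}e^{i\lambda\phi(x_j)}c^{(j)}(\lambda),$$
with the upper sign at minima. The $c^{(j)}$ are analytic symbols, also in any analytic parameters, and the formula may be differentiated in those parameters. If the leading coefficient of $c$ is nonzero at $x_j$, then $c^{(j)}\ne0$. The $c^{(j)}$ are given by the usual Gaussian formula, so they are the same at both ends of the strip.
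\end{itemize}

We call the realization of $v$ in (W) an \emph{outgoing wave}, and we take $\varepsilon\le R/4$. The outgoing wave $v_0$ with $\kappa=1$ is radial. Applying (W) step by step to the radial equation, we extend it to $\varepsilon/4\le r\le3R$. The function $D_0(\lambda)=v_0'(R)$ is an analytic symbol. By \eqref{gron} and Duhamel's formula, the exact radial solution
$$E_\lambda=\Psi_1+D_0(\lambda)\Psi_2$$
satisfies $E_\lambda\equiv v_0(\cdot,\lambda)$ on that interval, with all derivatives. Finally, put
$$\omega_r(u,v)=\int_{S_r}(u\,\partial_rv-v\,\partial_ru)\,dS .$$

The first lemma follows an outgoing wave back through the focus at $o$.

\begin{lemma}\label{L1}
There is a nonzero scalar analytic symbol $s$ such that the following holds for every outgoing wave $v$.
\begin{itemize}
\item[i)] $\omega_{R+\varepsilon}\big(E_\lambda(d(\cdot,y)),v\big)\equiv0$ in $C^1$ as a function of $y\in S$.
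\item[ii)] There are an analytic symbol $c$ near $S$ and exact solutions $\psi_\lambda$ of $(L-\mu)\psi=0$ near $\overline B$ such that, in $C^1$ near $S$,
$$\psi_\lambda\equiv(i\lambda)^{-m}e^{i\lambda R}s\,v+(-i\lambda)^{-m}e^{-i\lambda r}c .$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varrho=r(y)$ satisfy $|\varrho-R|\le\varepsilon/2$, and let $r$ be near $R+\varepsilon$ or $R-\varepsilon$. Set
$$K^\pm_r(y)=\omega_r\big(E_{\pm\lambda}(d(\cdot,y)),v\big).$$
Since $(L-\mu)v\equiv0$, Green's formula gives
\begin{equation}\label{green}
\partial_rK_r^\pm\equiv0,\qquad K^-_{R+\varepsilon}(y)-K^-_{R-\varepsilon}(y)\equiv\sigma(E_{-\lambda})\,v(y).
\end{equation}

The restriction of $d(\cdot,y)$ to $S_r$ has exactly two critical points, both on the geodesic through $o$ and $y$. They are the minimum, with value $|r-\varrho|$, and the maximum, with value $r+\varrho$. They are nondegenerate because $o$ and $y$ are not conjugate. So (S) applies. The phases and their critical values are as follows.
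\begin{center}
\begin{tabular}{c|c|c|c}
&phase&nearest point&farthest point\\ \hline
$K_r^+$, $r>\varrho$&$r+d-2R$&$2r-2R-\varrho$&$2r-2R+\varrho$\\
$K_r^-$, $r>\varrho$&$r-d$&$\varrho$&$-\varrho$\\
$K_r^-$, $r<\varrho$&$r-d$&$2r-\varrho$&$-\varrho$
\end{tabular}
\end{center}

The two critical values in each row differ. So the relation $\partial_rK_r^\pm\equiv0$ holds separately for the two formal series. If a critical value depends on $r$, its symbol $c'$ satisfies $(2i\lambda+\partial_r)c'=0$, and hence $c'=0$. This proves i). It also shows that
\begin{align*}
K^-_{R+\varepsilon}&\equiv(i\lambda)^{-m}e^{i\lambda\varrho}c_1+(-i\lambda)^{-m}e^{-i\lambda\varrho}c,\\
K^-_{R-\varepsilon}&\equiv(-i\lambda)^{-m}e^{-i\lambda\varrho}c_2,
\end{align*}
with analytic symbols $c,c_1,c_2$ in $y$.

Insert this into the second relation in \eqref{green}, multiply by $e^{i\lambda\varrho}$, and integrate against a test function of $y$. The terms containing $e^{2i\lambda\varrho}$ contribute $O(|\lambda|^{-\infty})$. Hence $c=c_2$ as formal series, and
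$$\sigma(E_{-\lambda})\,v\equiv(i\lambda)^{-m}e^{i\lambda\varrho}c_1 .$$
For $v=v_0$ and $y\in S$ this reads $\sigma(E_{-\lambda})\equiv(i\lambda)^{-m}e^{i\lambda R}s$, with $s$ an analytic symbol. It is nonzero, since at the nearest point the integrand of $K^-_{R+\varepsilon}$ has leading term $2i\lambda E_{-\lambda}v_0$.

For general $v$ we conclude that $e^{i\lambda\varrho}c_1=e^{i\lambda R}sv$ as formal series. Then $\psi_\lambda=K^-_{R+\varepsilon}$, which is an exact solution in the ball of radius $R+\varepsilon$, satisfies ii).
\end{proof}

Let $\Lambda$ be the half-line $\im\lambda=1$, $\re\lambda>0$. The next lemma is the quasi-analyticity property. Its last step is the familiar Cauchy transform argument behind the Ramis--Sibuya theorem.

\begin{lemma}\label{L2}
Let $U_1,\dots,U_N$ be entire families of solutions of $(L-\lambda^2)U=0$ in $B$ that satisfy the bound \eqref{type}. Let $v_1,\dots,v_N$ be outgoing waves, and put $I(\lambda)=\sum\omega_R(U_j,v_j)$. If $I=O(|\lambda|^{-\infty})$ on $\Lambda$, then $I$ is exponentially small on $\Lambda$.
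\end{lemma}

\begin{proof}
The Cauchy data of $U_j$ on $S$ obey a bound of the form \eqref{type} in $H^{1/2}\times H^{-1/2}$. Let $c_j$ and $\psi_j$ correspond to $v_j$ as in Lemma \ref{L1}. Define
$$F(\lambda)=\begin{cases}(-i\lambda)^me^{i\lambda R}s(\lambda)I(\lambda),&\im\lambda>0,\\[1mm]
-(i\lambda)^m\sum\omega_R(U_j,e^{-i\lambda r}c_j),&\im\lambda<0,\end{cases}$$
and cut $F$ off smoothly near $\lambda=0$.

In each half-plane the exponential factor compensates for the growth allowed by \eqref{type}. So $F$ is polynomially bounded, and $\partial F/\partial\bar\lambda$ is exponentially small off the real axis. Green's formula in $B$ gives $\omega_R(U_j,\psi_j)=0$. By Lemma \ref{L1} ii), the jump of $F$ across the real axis is therefore exponentially small at both ends.

Thus $\nu=\pi^{-1}\partial F/\partial\bar\lambda$ is the sum of a measure on $\CC$ and a measure on $\RR$, both with bounded, exponentially small densities. By Liouville's theorem there is a polynomial $P$ such that, for $\lambda\in\Lambda$ and every $k$,
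\begin{align*}
F(\lambda)&=P(\lambda)+\int\frac{d\nu(\zeta)}{\lambda-\zeta}\\
&=P(\lambda)+\sum_{j<k}\lambda^{-j-1}\int\zeta^j\,d\nu+\lambda^{-k}\int\frac{\zeta^k\,d\nu(\zeta)}{\lambda-\zeta}.
\end{align*}
The last integral is at most $C^{k+1}k!$ in modulus.

By hypothesis $F=O(|\lambda|^{-\infty})$ on $\Lambda$. So $P$ and all the moments $\int\zeta^jd\nu$ vanish, and $|F|\le C^{k+1}k!\,|\lambda|^{-k}$. Choosing $k$ close to $|\lambda|/C$ shows that $F$ is exponentially small on $\Lambda$. Since $s\ne0$, so is $I$.
\end{proof}

It remains to put $h_{2\beta}$ into the form required by Lemma \ref{L2}. All the relations below are on $\Lambda$.

First, we claim that
\begin{equation}\label{DD}
D\equiv D_0 .
\end{equation}
Let $\widetilde\Phi=\Phi/\Phi(R)$. On the segment from $R$ to $R+i\delta$, with $\delta$ small, the functions $\widetilde\Phi$, $v_0$ and their derivatives are $O(|\lambda e^{i\lambda(t-R)}|)$. The derivative of the Wronskian $A(\widetilde\Phi v_0'-\widetilde\Phi'v_0)$ is exponentially small along this segment. The Wronskian itself is exponentially small at $R+i\delta$. Its value at $R$ is $A(R)(D_0-D)$, which proves \eqref{DD}.

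It follows that $\Phi\equiv\Phi(R)E_\lambda$ on $[\varepsilon/4,3R]$. Since $\sigma(\Phi)=1$, we also get
\begin{equation}\label{inv}
1/\Phi(R)=A(R)\big(\varphi'(R)-D\varphi(R)\big)\equiv-\omega_R(\varphi,v_0).
\end{equation}
In particular, $1/\Phi(R)$ is polynomially bounded.

Let $v$ be the outgoing wave with boundary value $b_{2\beta}$, and let $u=\Phi*a$. Then $(L-\mu)u=a\delta_S$, and $u$ is polynomially bounded in $H^1$. Green's formula gives
$$\la a,b_{2\beta}\ra\equiv\omega_{R+\varepsilon}(u,v)-\omega_{R-\varepsilon}(u,v).$$
The first term is $\equiv0$ by Lemma \ref{L1} i). Inside $B$ we have $u=\Phi(R)(W_1+DW_2)$, so in the second term we may move the sphere of integration to $S$. Using \eqref{DD} and \eqref{inv}, we arrive at
$$\frac{h_{2\beta}}{\Phi(R)}\equiv-\omega_R(W_1,v)-\omega_R(W_2,D_0v)+\omega_R(\varphi,p_{2\beta}v_0).$$

The families $W_1$, $W_2$ and $\varphi_\lambda(r)$ satisfy \eqref{type}. Up to exponentially small errors, $D_0v$ and $p_{2\beta}v_0$ are outgoing waves. The left side is $O(|\lambda|^{-\infty})$ by Proposition \ref{P1} iii). Lemma \ref{L2} now shows that $h_{2\beta}$ is exponentially small on $\Lambda$.

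But $h_{2\beta}$ is holomorphic and bounded for $\im\lambda\ge1$. If such a function is not identically zero, then
$$\int_\RR\frac{\log|h_{2\beta}(\tau+i)|}{1+\tau^2}\,d\tau>-\infty .$$
Hence $h_{2\beta}=0$, and \eqref{hh} gives $h_{1\beta}=0$. \qed

\subsection{Proof of Proposition \ref{P3}}

We may assume that $a_0$ is real. The function $\varphi*a_0$ is analytic on $X$ and vanishes in $B$, so it vanishes everywhere. Hence $u=\Psi*a_0$ is the same real function for all radial solutions with $\sigma(\Psi)=1$. It lies in $H^1_{\rm loc}$, vanishes in $B$, and satisfies $(L-\mu)u=a_0\delta_S$. So outside $B$ it is smooth up to $S$, with $u|_S=0$ and $\partial_ru|_S=-a_0$. In particular, $a_0$ is smooth.

If $\mu=0$, take $\Psi=\Phi_0$. Then $u=O(A^{-1/2})=o(\varphi_0)$ as $r\to\infty$. The maximum principle for $u/\varphi_0$ gives $u=0$, and so $a_0=0$.

Let $\mu=\lambda^2>0$. Use polar coordinates $x=(r,\theta)$, and put $w=A^{1/2}u$. For fixed $\theta$ and $y$, the function $d(x,y)-r$ is convex in $r$, is bounded by $r(y)$ in modulus, and converges as $r\to\infty$. Hence $\partial_rd\to1$. Taking $\Psi=\Phi_{\pm\lambda}$, we obtain for each sign
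$$w=e^{\pm i\lambda r}F_\pm(\theta)+o(1),\qquad w'=\pm i\lambda e^{\pm i\lambda r}F_\pm(\theta)+o(1),$$
pointwise and boundedly in $\theta$. Comparing the two signs gives $F_\pm=0$. Thus
\begin{equation}\label{decay}
\|w\|+\|w'\|\to0,
\end{equation}
where norms and inner products are now those of $L^2(d\theta)$.

We finish with Kato's monotonicity argument \cite{Ka}. The area element of $S_r$ is a multiple of $d\theta$. So $H_r=-\Delta_{S_r}$ is self-adjoint in $L^2(d\theta)$, and
$$w''=(H_r+Q-\mu)w .$$
Let $q(z)=\la H_rz,z\ra$, and let $\dot q$ be its $r$-derivative with $z$ fixed. By nonpositive curvature, the principal curvatures of $S_r$ are at least $1/r$. Hence $\dot q\le-2q/r$.

Suppose that $a_0\ne0$. Put $z=r^kw$ and
$$Y=r^2\big(\|z'\|^2-q(z)\big)+\big(\mu r^2-\mu Rr+k(k+1)\big)\|z\|^2 .$$
Using the equation, we compute
\begin{align*}
Y'={}&(4k+2)r\|z'\|^2+\mu(2r-R)\|z\|^2\\
&-r^2\big(\dot q(z)+2q(z)/r\big)+2r(rQ-\mu R)\la z,z'\ra .
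\end{align*}
Since $rQ$ is bounded for $r\ge R$, we have $Y'\ge0$ there once $k$ is large. Also $Y(R)>0$, because $w(R)=0$ and $w'(R)\ne0$. With $Z=\|w'\|^2+\mu\|w\|^2-q(w)$, it follows that
$$0<r^{-2k-2}Y=Z+\frac{2k}r\la w,w'\ra+\Big(\frac{k(2k+1)}{r^2}-\frac{\mu R}r\Big)\|w\|^2 .$$
By \eqref{decay}, there are arbitrarily large $r$ with $\la w,w'\ra\le0$. At such points $Z>0$ once $r$ is large. On the other hand, for large $r$,
$$Z'=-\dot q+2Q\la w,w'\ra\ge\frac{2q}r-\frac{|Q|}{\sqrt\mu}(Z+q)\ge-\frac{|Q|}{\sqrt\mu}\,Z .$$
As $Q$ is integrable, $Z$ stays above a positive constant from some point on. This contradicts \eqref{decay}. Hence $a_0=0$, and the proof of Theorem \ref{main} is complete. \qed

\medskip
\noindent{\bf Remark.} The sign of the curvature was used only to obtain the asymptotics of $A$ and in Proposition \ref{P3}. The argument does not cover compact harmonic manifolds, where the exterior of $B$ has Dirichlet eigenvalues.

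\end{document}
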